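\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}

\begin{document}
\title{First extensions between Verma modules for $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first extension space between any two Verma modules for
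$\mathfrak{sl}_n$, in every block of category $\cO$ and in every degree of the
grading. Its dimension is the number of independent solutions of an explicit
system of four-term equations, read off from the rank functions of two
permutations. For the regular block, we find the exact range of degrees in which
additional first extensions occur, show that their number can be quadratic in
$n$, and determine all graded extensions for Bruhat intervals of length at most
seven.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Homomorphisms between Verma modules are completely understood. Already for first
extensions, no general description is known. The work of Gabber and Joseph
\cite{GJ} led to the guess that the dimensions of extension spaces are the
coefficients of $R$-polynomials, which Boe disproved in \cite{Bo}. Ko and
Mazorchuk explained in \cite{KM} what remains true: by their graded Delorme
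formula, each coefficient of an $R$-polynomial is the alternating sum of the
dimensions of the extension spaces in one degree of the grading. They call one
term of this sum \emph{expected} and the others \emph{additional}. The problem is
to separate the terms.

The top extension space was computed by Carlin \cite{Ca}, and the next one by
Barkley, Gaetz and Lam \cite{BGL}. First extensions into the dominant Verma module
were found by Mazorchuk \cite{Ma}, and Abe \cite{Ab} described a distinguished
subspace of a general first extension space. Using \cite{KMM}, Ko and Mazorchuk
constructed additional first extensions in type $A$ and computed
$\Ext^1(\Delta_x,\Delta_y)$ when $x$ is covered by the longest element
\cite[\S6.4]{KM}. Maltoni \cite{Mal} has a spectral sequence converging to all
extensions, whose first page is explicit but whose differentials are hard to
determine.

Our main result, Theorem~\ref{main}, computes the first extensions between all
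pairs of graded Verma modules for $\mathfrak{sl}_n$, singular blocks included.
The answer depends on the difference $D$ of the rank functions of the two
permutations. In each degree, the unknowns are the grid points at which $D$ does
not exceed a given bound, and there is one equation for each rectangle of
sufficiently low level. The theorem is stated in Section~\ref{s3}.

The proof occupies Section~\ref{s4}. It starts from the known interpretation of
extensions as cohomology of open Richardson varieties, see \cite{RSW,Vi}. This
turns first extensions into cycle classes on a union of determinantal
hypersurfaces in an affine space. We resolve the hypersurfaces by choosing a line
in the kernel, as is usual for degeneracy loci \cite[Chapter~14]{Fu}, and apply
descent in the manner of \cite{Dl,Ki}. The main point is to find all relations
coming from pairs of such lines.

Section~\ref{s5} deals with the regular block. There the additional first
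extensions are governed by the regions of low $D$ enclosed by higher values. They
exist precisely for $n\geq 6$, and the examples of \cite{KM} turn out to reach the
largest possible degree (Corollary~\ref{range}). The maximal dimension of a first
extension space has order $n^2$ (Corollary~\ref{growth}); for the expected part,
the examples of \cite{ELPSW} have order $n\log n$. Together with the graded
Delorme formula and results from \cite{LS,GLSS}, the main theorem gives all
extensions in the four lowest and the four highest degrees of the grading, and
hence all extensions when $\ell(x)-\ell(y)\leq7$ (Corollary~\ref{higher}). The
corresponding numbers in \cite[\S4.4]{KM} are two and three.

Section~\ref{s6} contains examples and the reduction for non-integral weights. We
do not obtain a formula for higher extensions in general, nor for first
extensions outside type $A$.

\section{Preliminaries on category $\cO$}\label{s2}

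\subsection{Graded blocks}\label{s2.1}

Let $\mathfrak{g}=\mathfrak{sl}_n$ and $W=S_n$. Fix an integral weight $\lambda$
such that the coordinates of $\lambda+\rho$ weakly decrease. Let $I$ consist of
$0$, $n$ and all $i$ for which the $i$-th coordinate is larger than the next one.
Thus $\lambda$ is regular exactly when $I=\{0,1,\dots,n\}$.

The Verma modules in the block $\cO_\lambda$ are $\Delta_x=\Delta(x\cdot\lambda)$,
where $x$ is shortest in its left coset of the dot-stabilizer of $\lambda$. We use
the Koszul grading of \cite{BGS} and the conventions of \cite{KM}: the top of
$\Delta_x$ has degree $0$, the shift $\langle1\rangle$ lowers degrees by one, and
$\ext$ denotes graded extensions. All extensions from $\Delta_x$ to $\Delta_y$
vanish unless $x\geq y$. So we assume $x\geq y$ and put
\[
d=\ell(x)-\ell(y),\qquad
e^k_p=e^k_p(x,y)=\dim\ext^k(\Delta_x\langle 2p-d\rangle,\Delta_y).
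\]
The expected extensions are those with $k=p$.

\subsection{Richardson varieties}\label{s2.2}

For $J\subset[1,n]$, let $\bC^J\subset\bC^n$ be the corresponding coordinate
subspace. Let $B$ and $B^-$ be the upper and lower triangular subgroups of
$G=\mathrm{SL}_n(\bC)$, and let $P$ be the stabilizer of the flag
$(\bC^{[1,i]})_{i\in I}$. The open Richardson variety
\[
\cR=BxP/P\,\cap\, B^-yP/P
\]
is smooth of dimension $d$. Cohomology is taken with complex coefficients and
carries Deligne's weight filtration $W_\bullet$. The following is a combination
of known results.

\begin{proposition}\label{geom}
We have $\ext^k(\Delta_x\langle m\rangle,\Delta_y)=0$ unless $m\equiv d\bmod 2$,
and
\[
e^k_p=\dim\gr^W_{2p}H^{2p-k}(\cR).
\]
\end{proposition}

\begin{proof}
Let $\Delta^{\mathfrak p}_{x^{-1}}$ denote the parabolic Verma modules in the
block which is Koszul dual to $\cO_\lambda$. Koszul-Ringel duality, see \cite{BGS}
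and \cite[\S7.3]{KM}, gives
\[
\ext^k(\Delta_x\langle m\rangle,\Delta_y)\cong
\ext^{k-m}(\Delta^{\mathfrak p}_{x^{-1}}\langle -m\rangle,
\Delta^{\mathfrak p}_{y^{-1}}).
\]
By \cite[\S\S3.3, 3.5, 4.4, 4.5]{BGS}, the right-hand side can be computed with
the standard sheaves of the Schubert cells in $G/P$, and the grading is the one
by weights. The $k$-th extension space between the two standard sheaves is
$H^{d+k}_c(\cR)$. This is \cite[Proposition~4.2.1]{RSW} for $P=B$. It holds for
any $P$ because the costalk along a cell is the compactly supported cohomology of
the opposite cell, which is a transversal slice contracted by a one-parameter
subgroup. With Poincar\'e duality, we get
\[
\dim\ext^{k}(\Delta^{\mathfrak p}_{x^{-1}}\langle m\rangle,
\Delta^{\mathfrak p}_{y^{-1}})=\dim\gr^W_{d-m}H^{d-k}(\cR).
\]
Combine the two formulae. Only even weights occur, since the Deodhar
decomposition splits $\cR$ into products of tori and affine spaces.
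\end{proof}

In particular, $e^k_p=0$ for $k>p$. The description of homomorphisms between
Verma modules says that $e^0_p=\delta_{p,0}$.

\subsection{Delorme formula}\label{s2.3}

Let $\lambda$ be regular, and let $R_{y,x}(q)$ be the $R$-polynomial of
\cite{KL}. In our notation, the graded Delorme formula \cite[\S3.2]{KM} and the
Koszul-Ringel symmetry \cite[\S4.1]{KM} read
\begin{equation}\label{delorme}
\sum_{k}(-1)^ke^k_p=[q^{d-p}]R_{y,x}(q),\qquad
e^k_p(x,y)=e^{k+d-2p}_{d-p}(x^{-1},y^{-1}).
\end{equation}

\section{First extensions}\label{s3}

\subsection{Rank functions and rectangles}\label{s3.1}

For $i\in I$ and $0\leq j\leq n$, put $X_i=x([1,i])$, $Y_i=y([1,i])$ and
\[
X(i,j)=|X_i\cap[1,j]|,\quad Y(i,j)=|Y_i\cap[1,j]|,\quad D(i,j)=Y(i,j)-X(i,j).
\]
The condition $x\geq y$ is equivalent to $D\geq0$, see \cite[Chapter~2]{BB}. We
call $i$ the row and $j$ the column of the point $(i,j)$.

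A \emph{rectangle} is a quadruple $Q=(i,i';j,j')$ with $i<i'$ in $I$ and
$0\leq j<j'\leq n$. Its \emph{level} is
\[
\lv(Q)=Y(i,j)+Y(i',j')-X(i,j')-X(i',j).
\]
Let $m_x$ be the number of $a\in(i,i']$ with $x(a)\in(j,j']$, and define $m_y$ in
the same way. By inclusion-exclusion,
\begin{equation}\label{level}
\lv(Q)=m_x+D(i,j)+D(i',j')=m_y+D(i,j')+D(i',j).
\end{equation}
For $t\geq0$, let $\Gamma_t=\{(i,j):D(i,j)\leq t\}$. By \eqref{level}, all four
corners of a rectangle of level at most $t$ belong to $\Gamma_t$.

\subsection{The main result}\label{s3.2}

Let $\cE_t=\cE_t(x,y)$ be the space of all functions $\varphi:\Gamma_t\to\bC$
such that
\begin{enumerate}[(E1)]
\item $\varphi(0,j)=\varphi(n,j)=\varphi(i,0)=0$ for all $i$ and $j$;
\item $\varphi(i,j)+\varphi(i',j')=\varphi(i,j')+\varphi(i',j)$ for every
rectangle $(i,i';j,j')$ of level at most $t$.
\end{enumerate}
Note that (E1) puts no condition on the last column.

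\begin{theorem}\label{main}
Let $\lambda$ be as in Subsection~\ref{s2.1} and $x\geq y$. For all $t\geq0$, we
have
\[
\dim\ext^1(\Delta_x\langle 2t+2-d\rangle,\Delta_y)=\dim\cE_t(x,y).
\]
There are no first extensions in other degrees, so that
\[
\dim\Ext^1_{\cO}(\Delta_x,\Delta_y)=\sum_{t\geq0}\dim\cE_t(x,y).
\]
\end{theorem}

The summand $t=0$ is the expected one, and all others are additional. We record
the simplest of the equations (E2).

\begin{lemma}\label{adjacent}
Let $0<i<n$ and $(i,j-1),(i,j)\in\Gamma_t$. Then one of the rectangles
$(0,i;j-1,j)$ and $(i,n;j-1,j)$ has level at most $t$. Consequently,
$\varphi(i,j-1)=\varphi(i,j)$ for all $\varphi\in\cE_t$.
\end{lemma}

\begin{proof}
The first rectangle has level $Y(i,j)-X(i,j-1)$. This equals $D(i,j)$ if
$j\notin X_i$, and $D(i,j-1)$ if $j\notin Y_i$. If $j\in X_i\cap Y_i$, the second
rectangle has level $Y(i,j-1)-X(i,j)+1=D(i,j-1)$.
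\end{proof}

\section{Proof of the main result}\label{s4}

\subsection{A determinantal hypersurface}\label{s4.1}

Let $N\subset B$ be the group of upper unitriangular matrices. Let $U\subset N$
consist of all $b$ such that, for each $i\in I$, the submatrix of $b$ with rows
$Y_i$ and columns $X_i$ is invertible. Put $\partial=N\setminus U$. For $i\in I$,
define
\[
Z_i=\{(b,L)\in N\times\bP(\bC^{X_i})\ :\ (bv)_a=0\text{ for all }v\in L,\
a\in Y_i\}.
\]
Then $Z_0=Z_n=\varnothing$, and the projection from $Z=\bigsqcup_iZ_i$ to
$\partial$ is proper and surjective.

Fix $t\geq0$ and put $r=\dim N-t-1$. For a variety $S$, let
\[
\sA(S)=W_{-2r}H^{BM}_{2r}(S)
\]
be the lowest weight part of Borel-Moore homology. It is covariant for proper
maps and contains the classes of $r$-dimensional algebraic cycles.

\begin{lemma}\label{homology}
\hspace{1mm}
\begin{enumerate}[$($a$)$]
\item\label{h1} We have $e^1_{t+1}=\dim\sA(\partial)$.
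\item\label{h2} The following sequence is exact:
\[
\sA(Z\times_NZ)\xrightarrow{\ \pr_{1*}-\pr_{2*}\ }\sA(Z)\longrightarrow
\sA(\partial)\longrightarrow0.
\]
\item\label{h3} Let $\varnothing=S^0\subset S^1\subset\dots\subset S^m=S$ be closed
subsets such that each stratum $S^k\setminus S^{k-1}$ is an affine space or the
product of $\bC^*$ with an affine space. For each stratum of dimension $r$, choose
a class in $\sA(S^k)$ which restricts to its fundamental class. These classes span
$\sA(S)$. If all strata are affine spaces, they form a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $b\mapsto bxP$ makes $U$ a bundle of affine spaces over
$BxP/P\cap yB^-P/P$. This intersection is the product of $\cR$ with an affine
space, by the standard splitting of the chart $yB^-P/P$, cf.\
\cite[Lemma~A4]{KL}. Hence $H^*(U)\cong H^*(\cR)$, compatibly with weights. Since
$N$ is an affine space of dimension greater than $r$, the long exact sequence of
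$(N,\partial)$ gives
\[
H^{2t+1}(U)(\dim N)\cong H^{BM}_{2r+1}(U)\cong H^{BM}_{2r}(\partial).
\]
Weight $2t+2$ in $H^{2t+1}(U)$ corresponds to weight $-2r$ on the right. Now
\eqref{h1} follows from Proposition~\ref{geom}.

Proper cohomological descent \cite[\S\S5.3, 8.3]{Dl} gives a spectral sequence of
mixed Hodge structures converging to $H_c^*(\partial)$, in which $E_1^{a,k}$ is
$H^k_c$ of the $(a+1)$-fold fibre product of $Z$ over $\partial$. The weights of
$E_1^{a,k}$ are at most $k$. So, in weight $2r$, only $E^{0,2r}$ contributes to
$H_c^{2r}(\partial)$, and only the first differential on it can be non-zero.
Dualizing gives \eqref{h2}.

For \eqref{h3}, the sequence
$\sA(S^{k-1})\to\sA(S^k)\to\sA(S^k\setminus S^{k-1})$ is exact, and the even
Borel-Moore homology of a stratum is spanned by its fundamental class. If all
strata are affine spaces, odd homology vanishes, so the first map is injective.
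\end{proof}

\subsection{Products of sections}\label{s4.2}

We use intersections with pseudo-divisors \cite[\S\S2.2--2.5]{Fu}. A section of a
line bundle, possibly the zero section, defines a pseudo-divisor. A product of
sections applied to a fundamental class is a cycle class on their common zero
locus. Such products are commutative, additive with respect to tensor products of
sections, and satisfy the projection formula. Where the sections are transversal,
the product is the fundamental class of the zero locus. A factor may be replaced
by the first Chern class of its bundle, provided that the result is considered on
the zero locus of the remaining factors.

Let $L\subset\bC^n$ be a line varying over a base which maps to $N$. For
$a\in[1,n]$, we write $(a|L)$ for the section $v\mapsto(bv)_a$ of $L^*$, and we put
$\Pi(J|L)=\prod_{a\in J}(a|L)$. The first Chern classes of the duals of
tautological lines called $L$, $L'$ and $M$ are denoted by $h$, $h'$ and $\eta$,
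respectively.

The \emph{top} of a non-zero vector is the index of its last non-zero coordinate.
Multiplication by $b\in N$ preserves both the top and that coordinate.

\subsection{One row}\label{s4.3}

Put $V_{ij}=\bC^{X_i\cap[1,j]}$. For $(i,j)\in\Gamma_t$, define
\[
\sigma(i,j)=h^{\,t-D(i,j)}\,\Pi(Y_i\cap[1,j]\,|\,L)\,[N\times\bP(V_{ij})]
\in\sA(Z_i).
\]
The zero locus lies in $Z_i$, because $(bv)_a=0$ for $v\in V_{ij}$ and $a>j$. The
dimension of the class is $\dim N+X(i,j)-1-Y(i,j)-(t-D(i,j))=r$. Clearly,
$\sigma(0,j)$, $\sigma(n,j)$ and $\sigma(i,0)$ vanish.

\begin{lemma}\label{basis}
The classes $\sigma(i,c)$ with $c\in X_i\setminus Y_i$ and $D(i,c)=t$ form a basis
of $\sA(Z_i)$.
\end{lemma}

\begin{proof}
Stratify $Z_i$ by the top $c$ of a vector $v$ spanning $L$, and normalize $v_c=1$.
As $(bv)_c=1$, the stratum is empty unless $c\in X_i\setminus Y_i$. In that case,
for $a\in Y_i\cap[1,c]$, the equation $(bv)_a=0$ expresses $b_{ac}$ in terms of $v$
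and the other columns of $b$. Thus these equations are transversal, and the
stratum is an affine space of dimension $\dim N-1-D(i,c)$. Apply
Lemma~\ref{homology}\eqref{h3}.
\end{proof}

For $j<j'$, put $\overline V_i=\bC^{X_i\cap(j,j']}$ and consider the projective
bundle
\[
\widehat\bP_i=\{(M,L)\ :\ M\in\bP(\overline V_i),\ L\in\bP(V_{ij}\oplus M)\}.
\]
For $a>j$, the number $(bv)_a$ depends only on the $M$-component of $v\in L$.

\begin{lemma}\label{difference}
Let $j<j'$ and $(i,j),(i,j')\in\Gamma_t$. The class
\[
\theta_i=\eta^{\,t-D(i,j')}\,\Pi(Y_i\cap(j,j']\,|\,M)\,\Pi(Y_i\cap[1,j]\,|\,L)\,
[N\times\widehat\bP_i]
\]
pushes forward to $\sigma(i,j')-\sigma(i,j)$ in $\sA(Z_i)$.
\end{lemma}

\begin{proof}
Let $\kappa=\dim\overline V_i$. If $\kappa=0$, then $\theta_i=0$. Moreover,
$V_{ij}=V_{ij'}$ and the additional sections in $\sigma(i,j')$ are zero, so
$\sigma(i,j')=\sigma(i,j)$.

Let $\kappa>0$. The map $\widehat\bP_i\to\bP(V_{ij'})$ is birational, so we may
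compute $\sigma(i,j')$ on $N\times\widehat\bP_i$. The projection $L\to M$ is a
section of $L^*\otimes M$ whose zero scheme is the divisor
\[
E=N\times\bP(\overline V_i)\times\bP(V_{ij}).
\]
For $a>j$, we have $(a|L)=(a|M)+E$ as pseudo-divisors. Likewise, the zero section
of $L^*$ is the sum of $E$ and the zero section of $M^*$.

Let $\xi_1,\dots,\xi_s$ be the sections $(a|M)$, for $a\in Y_i\cap(j,j']$, together
with $t-D(i,j')$ zero sections of $M^*$. Then $s=t-D(i,j)+\kappa\geq\kappa$. Put
$\beta=\Pi(Y_i\cap[1,j]\,|\,L)[N\times\widehat\bP_i]$. The class $\sigma(i,j')$ is
the image of $\prod_\alpha(\xi_\alpha+E)\,\beta$, while
$\theta_i=\prod_\alpha\xi_\alpha\,\beta$. The difference of these two products is
\[
\sum_{\alpha=1}^s\ \prod_{\gamma<\alpha}\xi_\gamma
\prod_{\gamma>\alpha}(\xi_\gamma+E)\cdot E\cdot\beta .
\]
On $E$, we have $L\subset V_{ij}$, so the common zero locus of $E$ and the factors
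of $\beta$ already maps to $Z_i$. We may therefore replace the sum by
$\sum_\alpha\eta^{\alpha-1}h^{s-\alpha}\cdot E\cdot\beta$. Pushing forward along
$\bP(\overline V_i)$ kills all terms except the one with $\alpha=\kappa$. As
$s-\kappa=t-D(i,j)$, this term gives $\sigma(i,j)$.
\end{proof}

\subsection{Two rows}\label{s4.4}

In this subsection we also allow rectangles with $i=i'$. Formula~\eqref{level}
holds for them with $m_x=m_y=0$. Let $Q=(i,i';j,j')$ have level at most $t$. Let
$\bP_Q$ be the variety of all triples $(M,L,L')$ with
\[
M\in\bP(\overline V_i),\qquad L\in\bP(V_{ij}\oplus M),\qquad
L'\in\bP(V_{i'j}\oplus M),
\]
and define
\[
\tau_Q=\eta^{\,t-\lv(Q)}\,\Pi(Y_{i'}\cap(j,j']\,|\,M)\,\Pi(Y_i\cap[1,j]\,|\,L)\,
\Pi(Y_{i'}\cap[1,j]\,|\,L')\,[N\times\bP_Q].
\]
Since $X_i\subset X_{i'}$ and $Y_i\subset Y_{i'}$, forgetting $M$ maps the zero
locus to $Z_i\times_NZ_{i'}$. A non-empty $\bP_Q$ has dimension
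$X(i,j')+X(i',j)-1$, and there are $Y(i,j)+Y(i',j')$ sections. So $\tau_Q$ has
dimension $r$, and we regard it as an element of $\sA(Z_i\times_NZ_{i'})$.

\begin{lemma}\label{rectangle}
We have
\[
\pr_{1*}\tau_Q=\sigma(i,j')-\sigma(i,j),\qquad
\pr_{2*}\tau_Q=\sigma(i',j')-\sigma(i',j).
\]
\end{lemma}

\begin{proof}
To compute $\pr_{1*}$, replace the sections on $L'$ by $(h')^{Y(i',j)}$. On the
bundle $\bP(V_{i'j}\oplus M)$, we have $(h')^{X(i',j)}(h'-\eta)=0$. Hence
$(h')^{Y(i',j)}$ pushes forward to $\eta^{D(i',j)}$. Also replace the $m_y$ sections
$(a|M)$ with $a\notin Y_i$ by $\eta$. The total exponent of $\eta$ becomes
\[
t-\lv(Q)+D(i',j)+m_y=t-D(i,j'),
\]
by \eqref{level}. We obtain $\theta_i$, and Lemma~\ref{difference} applies.

To compute $\pr_{2*}$, push forward along $L$ in the same way. This produces a
factor $\eta^{D(i,j)}$ on the part of $N\times\widehat\bP_{i'}$ lying over
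$\bP(\overline V_i)$. The latter is a linear subspace of codimension $m_x$ in
$\bP(\overline V_{i'})$, possibly empty, and so has class $\eta^{m_x}$. The total
exponent of $\eta$ is
\[
t-\lv(Q)+D(i,j)+m_x=t-D(i',j'),
\]
and we obtain $\theta_{i'}$.
\end{proof}

The next lemma says that there are no other relations.

\begin{lemma}\label{generation}
For $i\leq i'$, the space $\sA(Z_i\times_NZ_{i'})$ is spanned by the classes
$\tau_Q$, where $Q=(i,i';j,j')$ has level $t$, together with classes annihilated by
both $\pr_{1*}$ and $\pr_{2*}$.
\end{lemma}

\begin{proof}
Given a point $(b,L,L')$, let $v$ and $v'$ span $L$ and $L'$, have tops $c$ and
$c'$, and satisfy $v_c=v'_{c'}=1$. If $c=c'$ and $v\neq v'$, let $j<c$ be the top
of $u=v'-v$. Otherwise, put $j=0$. Stratify by $(c,c',j)$, and order the strata
first by $c+c'$ and then by $j$, breaking ties arbitrarily. Each initial segment
of strata is closed. We apply Lemma~\ref{homology}\eqref{h3} to the non-empty
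strata.

\emph{Case 1: $c\neq c'$.} Here $c\in X_i\setminus Y_i$ and
$c'\in X_{i'}\setminus Y_{i'}$. The stratum is given by the equations $(bv)_a=0$,
for $a\in Y_i\cap[1,c]$, and $(bv')_a=0$, for $a\in Y_{i'}\cap[1,c']$. Each row $a$
of $b$ occurs in at most two of them. They can be solved for $b_{ac}$ and
$b_{ac'}$, respectively, since the coefficient matrix is unitriangular. So the
stratum is an affine space, cut out transversally. The class
\[
\Pi(Y_i\cap[1,c]\,|\,L)\,\Pi(Y_{i'}\cap[1,c']\,|\,L')\,
[N\times\bP(V_{ic})\times\bP(V_{i'c'})]
\]
is supported on this stratum and earlier ones, and restricts to the fundamental
class of the stratum. To apply $\pr_{1*}$, we may replace the second product by
$(h')^{Y(i',c')}$. This is zero, because $Y(i',c')\geq X(i',c')=\dim V_{i'c'}$. In
the same way, $\pr_{2*}$ annihilates the class.

\emph{Case 2: $c=c'$.} Here $c\in X_i\setminus Y_{i'}$. If $j>0$, then
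$(bu)_j=u_j\neq0$, so $j\in X_{i'}\setminus Y_i$. Put $Q=(i,i';j,c)$. The pairs
$(v,v')$ with the given $c$ and $j$ form an open subset of $\bP_Q$, with $M$
spanned by the common component of $v$ and $v'$ in $\overline V_i$. This subset is
an affine space if $j=0$, and the product of $\bC^*$ with an affine space if $j>0$.

Over this subset, the sections in the definition of $\tau_Q$ are equivalent to the
equations
\[
(bu)_a=0\quad(a\in Y_i\cap[1,j]),\qquad (bv')_a=0\quad(a\in Y_{i'}\cap[1,c]),
\]
and these equations define the stratum. In the first family we have $a<j$, and we
solve for $b_{aj}$, whose coefficient is $u_j$. In the second family we have
$a<c$, and we solve for $b_{ac}$, which does not occur in the first family. Thus
the sections are transversal. The stratum has the form required in
Lemma~\ref{homology}\eqref{h3}, and its dimension is $\dim N-1-\lv(Q)$.

This dimension is $r$ exactly when $\lv(Q)=t$. In that case $\tau_Q$ restricts to
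the fundamental class of the stratum. At every point of $\bP_Q$, both tops are at
most $c$, and, if both equal $c$, then $v'-v\in\bC^{[1,j]}$. Hence the rest of the
support of $\tau_Q$ lies in earlier strata.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s4.5}

The second claim follows from the first and Proposition~\ref{geom}. By
Lemma~\ref{homology}\eqref{h1}, it is enough to show that
$\cE_t^*\cong\sA(\partial)$. The space $\cE_t^*$ is generated by the evaluation
functionals $[i,j]$, for $(i,j)\in\Gamma_t$, with defining relations (E1) and (E2).

The classes $\pr_{1*}\tau_Q$ and $\pr_{2*}\tau_Q$ have the same image in
$\sA(\partial)$. By Lemma~\ref{rectangle}, sending $[i,j]$ to the image of
$\sigma(i,j)$ therefore defines a linear map $f:\cE_t^*\to\sA(\partial)$.

In the other direction, define $g:\sA(Z)\to\cE_t^*$ by sending each basis element
$\sigma(i,c)$ from Lemma~\ref{basis} to $[i,c]$. We claim that
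$g(\sigma(i,j))=[i,j]$ for all $(i,j)\in\Gamma_t$. We may assume $0<i<n$. Consider a
maximal interval of columns $j$ such that $(i,j)\in\Gamma_t$. By
Lemma~\ref{adjacent}, $[i,j]$ is constant on this interval. So is $\sigma(i,j)$, by
Lemma~\ref{rectangle}: the rectangles of Lemma~\ref{adjacent} have $\tau_Q=0$,
because $Z_0=Z_n=\varnothing$. The interval starts either at $0$, where both
$[i,j]$ and $\sigma(i,j)$ vanish, or at some $c$ with $D(i,c-1)=t+1$ and
$D(i,c)=t$. In the latter case $c\in X_i\setminus Y_i$, so $\sigma(i,c)$ is a basis
element. The claim follows.

By the claim, Lemmas~\ref{rectangle} and~\ref{generation} and the relations (E2),
the map $g$ annihilates the image of $\pr_{1*}-\pr_{2*}$. By
Lemma~\ref{homology}\eqref{h2}, it descends to $\sA(\partial)$. The resulting map
is inverse to $f$. \qed

\section{Consequences for the regular block}\label{s5}

Throughout this section, $\lambda$ is regular.

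\subsection{Basins}\label{s5.1}

View $\{0,\dots,n\}^2$ as a grid graph. The function $D$ vanishes on its boundary
and changes by at most one along an edge. A \emph{$t$-basin} is a connected
component of $\Gamma_t$ which does not meet the boundary.

\begin{proposition}\label{basins}
Let $t\geq1$. Then $\cE_t$ consists of the functions on $\Gamma_t$ which are
constant on each $t$-basin, vanish outside the $t$-basins, and satisfy {\rm(E2)}
for the rectangles not meeting the boundary. In particular, $e^1_{t+1}$ is at most
the number of $t$-basins, and $\cE_t(x,y)\cong\cE_t(x^{-1},y^{-1})$.
\end{proposition}

\begin{proof}
Let $\varphi\in\cE_t$. The rectangles $(i-1,i;0,n)$ have level $1$, so $\varphi$
vanishes on the last column as well. The conditions defining $\cE_t$ are thus
symmetric under transposition, which replaces $x$ and $y$ by their inverses. Hence
Lemma~\ref{adjacent} applies to both rows and columns, and $\varphi$ is constant on
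the components of $\Gamma_t$.

For the converse, let $Q=(i,i';j,j')$ have level at most $t$ and a side on the
boundary. We claim that the opposite side lies in $\Gamma_t$. Let $j\leq c\leq j'$.
If $i=0$, then
\[
\lv(Q)=Y(i',j')-X(i',j)\geq D(i',c).
\]
If $i'=n$, then
\[
\lv(Q)=Y(i,j)-X(i,j')+j'-j\geq D(i,c).
\]
The remaining cases follow by transposition. So a function which is constant on
the components of $\Gamma_t$ satisfies (E2) for $Q$.
\end{proof}

\begin{corollary}\label{isolated}
Assume that $D>0$ at all interior points, and let $t\geq1$. Then $e^1_{t+1}$ is at
least the number of $t$-basins consisting of a single point.
\end{corollary}

\begin{proof}
Such a point has $D=t$. A rectangle which has this point as a corner and does not
meet the boundary has level greater than $t$, by \eqref{level}. Hence the
indicator function of the point belongs to $\cE_t$.
\end{proof}

\subsection{Additional first extensions}\label{s5.2}

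\begin{corollary}\label{range}
Let $t\geq1$. There exist $x,y\in S_n$ with $e^1_{t+1}(x,y)\neq0$ if and only if
$n\geq2t+4$. In particular, all first extensions between Verma modules in the
regular block are expected if and only if $n\leq5$.
\end{corollary}

\begin{proof}
We always have $D(i,j)\leq\min(i,j,n-i,n-j)$. If $(i,j)$ lies in a $t$-basin, then
its column contains a point with $D>t$ on either side of it. Thus $i\geq t+2$ and
$n-i\geq t+2$.

For $n=2t+4$, take the pair $y=s_{t+2}$ and $x=w_0s_{t+2}$ from
\cite[\S6.4]{KM}. Here $D(i,j)=\min(i,j,n-i,n-j)$, except that $D(t+2,t+2)=t$. So
Corollary~\ref{isolated} applies. Regarding $x$ and $y$ as elements of a larger
symmetric group does not change $\cR$.
\end{proof}

\begin{corollary}\label{growth}
For all $x,y\in S_n$, we have $\dim\Ext^1_\cO(\Delta_x,\Delta_y)\leq n(n-1)$. For
$n=4k+2$, there exist $x,y\in S_n$ with $e^1_2(x,y)\geq(k-1)^2$.
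\end{corollary}

\begin{proof}
The dimension of $\cE_0$ is at most the number of zeros of $D$ in
$[1,n-1]\times[1,n]$. For $t\geq1$, each $t$-basin contains a point of this set
with $D=t$. This gives the upper bound.

Let $y^\circ\in S_{4k}$ be the involution which, for $1\leq a\leq k$, exchanges $a$
with $k+2a-1$, and $3k+a$ with $k+2a$. Obtain $x^\circ$ from $y^\circ$ by swapping
the values in positions $a$ and $3k+a$, and those in positions $k+2a-1$ and $k+2a$,
for all $a$. The corresponding function $D^\circ$ is the sum of the indicator
functions of the $2k$ segments
\[
[a,3k+a)\times\{k+2a-1\},\qquad\{k+2a-1\}\times[a,3k+a).
\]
It vanishes at the $(k-1)^2$ points $(k+2a,k+2a')$, where $1\leq a,a'<k$, and equals
$1$ at all their neighbours. Now take, in one-line notation,
\[
y=(1,\,y^\circ+1,\,n),\qquad x=(n,\,x^\circ+1,\,1).
\]
Then $D(i,j)=1+D^\circ(i-1,j-1)$ at all interior points. Hence $x\geq y$, and
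Corollary~\ref{isolated} applies with $t=1$.
\end{proof}

\subsection{Higher extensions}\label{s5.3}

The expected extensions can be read off from known results. By \cite{GLSS}, the
variety $\cR$ is a locally acyclic cluster variety of full rank. Let $f$ be the
number of frozen variables, and let $n_1,\dots,n_s$ be the sizes of the connected
components of the mutable part of its quiver. The formula of Lam and Speyer for
the highest weight part of the cohomology \cite[\S1.3]{LS} and
Proposition~\ref{geom} give
\begin{equation}\label{expected}
\sum_pe^p_p\,z^p=(1+z)^{f-s}\prod_{a=1}^s(1+z+\dots+z^{n_a+1}).
\end{equation}

\begin{corollary}\label{higher}
We have
\[
e^2_2=[q^{d-2}]R_{y,x}+\dim\cE_1,\qquad
e^2_3=[q^{d-3}]R_{y,x}+\dim\cE_2+e^3_3.
\]
Together with Theorem~\ref{main}, \eqref{delorme} and \eqref{expected}, this
determines all $e^k_p$ with $p\leq3$ or $p\geq d-3$. In particular, it determines
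all graded extensions if $d\leq7$. Moreover, for $d\geq2$,
\[
\dim\Ext^{d-2}_\cO(\Delta_x,\Delta_y)=[q^{d-2}]R_{y,x}+\dim\cE_1.
\]
\end{corollary}

\begin{proof}
For $p\geq1$, only the terms with $1\leq k\leq p$ occur in the first formula of
\eqref{delorme}, and $e^1_p=\dim\cE_{p-1}$. This gives the two identities and all
$e^k_p$ with $p\leq3$. The second formula of \eqref{delorme} transfers the result
to $p\geq d-3$. It also shows that
\[
\dim\Ext^{d-2}_\cO(\Delta_x,\Delta_y)=\sum_pe^{2p-2}_p(x^{-1},y^{-1})
=e^2_2(x^{-1},y^{-1}).
\]
Finally, neither the $R$-polynomial nor $\dim\cE_1$ changes when $x$ and $y$ are
inverted.
\end{proof}

Thus $\dim\cE_1$ is exactly the error in the Gabber-Joseph prediction for
$\Ext^{d-2}$. For $\Ext^d$ and $\Ext^{d-1}$ there is no error, by \cite{Ca,BGL}.

\section{Special cases}\label{s6}

\subsection{Regular weights}\label{s6.1}

\begin{example}
Let $y=124356$ and $x=653421$, so that $d=13$. The values of $D$ at the interior
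points are
\[
\begin{matrix}
1&1&1&1&1\\ 1&2&2&2&1\\ 1&2&1&2&1\\ 1&2&2&2&1\\ 1&1&1&1&1
\end{matrix}
\]
For $t=0$, the five values $\varphi(i,6)$ are unconstrained. For $t=1$, the centre
is the only basin, and it contributes by Corollary~\ref{isolated}. There are no
basins for $t\geq2$. So $\Ext^1_\cO(\Delta_x,\Delta_y)$ has dimension $5+1$, in
agreement with \cite[\S6.4]{KM}.
\end{example}

\begin{example}
Not every basin contributes. Take $x^\circ,y^\circ\in S_8$ from the proof of
Corollary~\ref{growth}. Define $x,y\in S_{16}$ by replacing each entry $1$ of their
permutation matrices by the identity matrix of size two. Then $D(8,8)=0$, while
$D\geq2$ on the sides of the square with corners $(6,6)$ and $(10,10)$. So $(8,8)$
lies in a $1$-basin. The rectangle $(4,8;4,8)$ has level $0$, and its other three
corners are joined to the boundary inside $\Gamma_0$. Hence every
$\varphi\in\cE_1$ vanishes on this basin.
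\end{example}

\subsection{Singular and non-integral weights}\label{s6.2}

If $I=\{0,i,n\}$, then Lemmas~\ref{rectangle} and~\ref{generation} show that
$\sA(\partial)=\sA(Z_i)$. By Lemma~\ref{basis}, the space
$\Ext^1_\cO(\Delta_x,\Delta_y)$ has a basis indexed by $X_i\setminus Y_i$, with $c$
contributing for $t=D(i,c)$. This case is Koszul dual to a Hermitian symmetric
one, for which extensions were studied by Shelton \cite{Sh}.

By Soergel's theorem \cite{So}, a block of $\cO$ depends only on its integral Weyl
group, as a Coxeter group, and on the stabilizer of its dominant weight. The
equivalences match the Verma modules. Suppose that the integral Weyl group is a
product of groups of type $A$, as is always the case for $\mathfrak{sl}_n$. Then
the block is a tensor product of blocks of the form considered in
Subsection~\ref{s2.1}, and the K\"unneth formula gives the following.

\begin{corollary}
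Consider a block of $\cO$ whose integral Weyl group is a product of groups of type
$A$, and write $x=(x_a)$ and $y=(y_a)$ accordingly. Then
$\Ext^1_\cO(\Delta_x,\Delta_y)=0$ unless $x_a\geq y_a$ for all $a$, in which case
\[
\dim\Ext^1_\cO(\Delta_x,\Delta_y)=\sum_a\sum_{t\geq0}\dim\cE_t(x_a,y_a).
\]
This covers all pairs of Verma modules in any block for $\mathfrak{sl}_n$.
\end{corollary}

\end{document}
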